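\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calG}{\mathcal G}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\te}{\operatorname{te}}

\begin{document}
\begin{frontmatter}
\title{Complete Monotonicity of Spanning-Tree Polynomials below the Treewidth Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The inverse power $T_G^{-\beta}$ of a spanning-tree polynomial is completely monotone at half-integers and, by a theorem of Salazar, for $\beta>(\tw(G)-1)/2$. We find intervals of admissible exponents that can lie far below this threshold. Suppose that $G$ has at most $N$ edges or, more generally, a tree-decomposition in which every torso has at most $N$ edges. Then $T_G^{-\beta}$ is completely monotone for all $\beta$ in a neighbourhood of every half-integer
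\[
 \beta_0\ge500\lceil\sqrt N\,\rceil ,
\]
with a radius depending only on $N$. The order $\sqrt N$ is optimal. For a random cubic graph, whose treewidth is linear, the admissible exponents that are not half-integers therefore begin at the order of the square root of the treewidth.

The proof compares the Riesz distribution with a positive measure of low rank, uniformly up to the boundary of the cone. It does not determine the radius of the neighbourhoods.
\end{abstract}
\end{frontmatter}

\section{Introduction and motivation}

Graphs are finite, connected and simple. Write $T_G(x)=\sum_T\prod_{e\in T}x_e$, where $T$ runs over the spanning trees of $G=(V,E)$. Let $\calG_\beta$ be the class of graphs for which $T_G^{-\beta}$ is completely monotone on $(0,\infty)^E$. Scott and Sokal \cite{SS} posed the problem of describing these classes. They showed that $\calG_\beta$ contains every graph when $\beta$ is a half-integer, by which we mean that $2\beta$ is a positive integer. The problem thus concerns the remaining exponents, which begin at
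\[
 \beta_*(G)=\inf\{\beta>0:\ 2\beta\notin\Z,\ G\in\calG_\beta\}.
\]

Scott and Sokal proved that every $\beta\ge(|V|-2)/2$ is admissible. Salazar \cite{Sal} lowered this to $\beta>(\tw(G)-1)/2$ by star--mesh elimination along a chordal completion. Wei's theorem on hyperbolic polynomials \cite{Wei} applies in much greater generality, and gives $\beta\ge4096|E|^2$ here. On sparse graphs of large treewidth all of these bounds are at least linear in $|E|$. Salazar's argument cannot go lower, since the Riesz distribution of a largest bag is not a positive measure at smaller exponents other than half-integers.

We work with that nonpositive distribution directly, and count the edges of a bag in place of its vertices. The \emph{torso} of a bag in a tree-decomposition is the graph induced on it, with its intersection with each neighbouring bag made into a clique. Let $\te(G)$ be the least $N$ for which some tree-decomposition has at most $N$ edges in every torso. Then
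\[
 \te(G)\le\min\Big\{|E|,\ \tbinom{\tw(G)+1}2\Big\}.
\]
Our main result, Theorem~\ref{thm:main}, provides $\varepsilon_N>0$ such that
\[
 \te(G)\le N,\quad \beta_0\in\tfrac12\Z,\quad \beta_0\ge500\lceil\sqrt N\,\rceil,\quad|\beta-\beta_0|<\varepsilon_N
 \ \Longrightarrow\ G\in\calG_\beta .
\]
In particular $\beta_*(G)=O(\sqrt{|E|})$ for every graph. Complete graphs and random cubic graphs attain this order.

The square root comes from the Barvinok--Pataki bound \cite{Bar,Pat}: any $N$ feasible edge lengths can be realized in dimension about $\sqrt{2N}$. In a larger integer dimension $d$, the distribution of edge lengths therefore charges the whole feasible cone, and one may hope to perturb $d$. The difficulty is uniformity. The density degenerates at the boundary of the cone and can be unbounded inside it. We set aside $O(\sqrt N)$ dimensions to smooth the density, and use Bartlett's decomposition to integrate exactly the few directions that they fail to smooth. The error caused by changing $d$ is then bounded by a constant multiple of a positive main term.

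We do not prove that every real $\beta\ge C\sqrt N$ is admissible.

Section~\ref{sec:form} sets notation and lists the facts we quote. Section~\ref{sec:tools} develops the matrix tools, and Section~\ref{sec:main} proves the theorem. Section~\ref{sec:app} establishes optimality, and Section~\ref{sec:end} describes what remains open.

\section{Formalism}\label{sec:form}

\subsection{Complete monotonicity and Riesz distributions}

A smooth function $f$ on an orthant is \emph{completely monotone} if $(-\partial)^\nu f\ge0$ for every multi-index $\nu$. Equivalently, it is the Laplace transform of a positive measure on the closed orthant, and this measure is unique. Products and positive mixtures preserve the property. We take two more facts from \cite{SS}. The class $\calG_\beta$ is closed under connected minors. Also, $K_t\in\calG_\beta$ exactly when $\beta$ is a half-integer or $\beta\ge(t-2)/2$.

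For $s\ge0$, the Riesz distribution $R_s$ on the real symmetric matrices $\Sym_m$ is the tempered distribution, supported on the positive semidefinite cone, with
\begin{equation}\label{eq:riesz}
 \langle R_s,e^{-\tr XY}\rangle=\det(X/\pi)^{-s/2}\qquad(\operatorname{Re}X\succ0).
\end{equation}
See \cite[Chapter VII]{FK}. We have $R_s*R_{s'}=R_{s+s'}$, and $R_s$ is a positive measure, with positive density on the open cone, for $s>m-1$. For integer $s$ it is the image of Lebesgue measure on $\R^{m\times s}$ under $x\mapsto xx^T$.

\subsection{Pencils}

Fix an integer $N\ge1$ and put
\[
 r=\lceil\sqrt N\,\rceil,\qquad k=200r,\qquad h=220r,\qquad n=460r,\qquad d=1000r .
\]
The symbols $\lesssim,\asymp,c,C$ involve positive constants that depend only on $N$, and on the order of a derivative where one occurs. Inequalities between symmetric matrices refer to the semidefinite order. We write $\|\cdot\|$ for the Frobenius norm and $\sigma_1\ge\sigma_2\ge\cdots$ for singular values, padded with zeros.

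A \emph{pencil} is a subspace $L\subseteq\Sym_m$ containing a positive definite matrix, with $m\le N$ and $\dim L\le N$. Fix a basis $(A_i)$ of $L$ and set
\[
 \ell(Y)=(\tr A_iY)_i,\qquad q(x)=\ell(xx^T),\qquad \Gamma(X,Y)=\det\big[\tr(A_iXA_jY)\big]_{i,j}.
\]
Write $\Gamma(\Sigma)=\Gamma(\Sigma,\Sigma)$. On the semidefinite cone, $\ell$ is proper and $\Gamma$ is nondecreasing in each argument. With $A_\Sigma=\Sigma^{1/2}A\Sigma^{1/2}$ we have
\begin{equation}\label{eq:mono}
 xx^T\preceq\Sigma\quad\Longrightarrow\quad\sigma_i(x^TAx)\le\sigma_i(A_\Sigma),
\end{equation}
with equality when $xx^T=\Sigma$. To \emph{normalize} $\Sigma=I$ means to replace $A$ by $A_\Sigma$ and $x$ by $\Sigma^{-1/2}x$.

Let $\mu_y$ be the coarea measure $dx/dq$ on the regular points of $q^{-1}(y)$. For $f,F\ge0$,
\begin{equation}\label{eq:coarea}
 \int f(q(x))F(x)\,dx\ge\int f(y)\int F\,d\mu_y\,dy,
\end{equation}
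with equality if $F$ vanishes at the critical points of $q$.

\subsection{Tame geometry}

The following facts hold for semialgebraic families, and also for families definable in the real exponential field \cite{vdD,Wil}. One can choose definably a point from each nonempty member. A definable map is $C^1$ off a definable subset of smaller dimension. The number of connected components of a member is bounded over the family.

We also use the covering bound of \cite[Chapter 5]{YC}. In a semialgebraic family of subsets of a fixed ball, every member of dimension at most $e$ is covered by $O(\eta^{-e})$ balls of radius $\eta\le1$, uniformly over the family.

\section{Low-rank and Riesz tools}\label{sec:tools}

\subsection{Fibres and compressions}

\begin{lemma}[Size of a fibre]\label{lem:fibre}
Let $L\subseteq\Sym_m$ be any subspace with $m,\dim L\le N$, and let $4r\le j\le d$. For every $\Sigma\succ0$,
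\[
 \mu_{\ell(\Sigma)}\{z\in\R^{m\times j}:zz^T\preceq2N\Sigma\}\gtrsim(\det\Sigma)^{j/2}\,\Gamma(\Sigma)^{-1/2}.
\]
\end{lemma}

\begin{proof}
By changing variables we may assume that $\Sigma=I$ and that $(A_i)$ is orthonormal. The Barvinok--Pataki bound \cite{Bar,Pat} says that $e$ linear equations with a positive semidefinite solution have one of rank $\rho$, where $\rho(\rho+1)/2\le e$. So every $Y\succeq0$ has the same $\ell$ and the same trace as some $zz^T$ with $2r$ columns.

Hence $q$ on $\R^{m\times2r}$ has an image with interior points. By Sard's theorem it has a regular point $z_1$, which we scale so that $z_1z_1^T\preceq I$. Choose $z_2$ as above for $Y=I-z_1z_1^T$. Then $z=(z_1,z_2,0)$ is a regular point of the fibre over $\ell(I)$, and $\|z\|^2=m<2N$.

Thus $\mu_{\ell(I)}\{\|z\|^2<2N\}>0$. By the implicit function theorem this number is bounded below locally uniformly in the basis $(A_i)$. The orthonormal systems form a compact set.
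\end{proof}

\begin{lemma}[Generic compression]\label{lem:generic}
Let $\mathcal B\subseteq\Sym_p$ be a subspace with $\dim\mathcal B\le N$ and $p\lesssim1$. Let $j\in\{r,4r\}$ and $t\ge1$. Outside a subset of the unit ball of $\R^{p\times k}$ of volume $\lesssim t^{-rk/16}$, every $Z$ in that ball satisfies
\[
 \sigma_{4j}(B)\le t\,\sigma_j(Z^TBZ)\qquad\text{for all }B\in\mathcal B.
\]
\end{lemma}

\begin{proof}
First let $\mathcal B$ be any space of dimension at most $N$ of matrices with $p$ columns. Let $r\le i\le8r$, and let $Z$ have $k/2$ columns and norm at most $1$. We bound the volume of the $Z$ for which $\sigma_{2i}(B)>\sqrt t\,\sigma_i(BZ)$ for some $B\in\mathcal B$.

Choose semialgebraically a $2i\times p$ matrix $\Pi(B)$ with orthonormal rows such that $B^TB\succeq\sigma_{2i}(B)^2\Pi(B)^T\Pi(B)$. The event implies $\sigma_i(\Pi(B)Z)<t^{-1/2}$. The matrices $\Pi(B)$ form a set of dimension at most $N$, which has a $t^{-1/2}$-net of size $\lesssim t^{N/2}$. For some $\Pi$ in the net, $\Pi Z$ is then within $Ct^{-1/2}$ of the matrices of rank less than $i$. These have codimension $(i+1)(k/2-i+1)\ge rk/4$. So the volume is $\lesssim t^{N/2-rk/8}\le t^{-rk/16}$.

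Now split $Z=(Z_1,Z_2)$ into halves. Apply this bound to $\mathcal B$ and $Z_1$ with $i=2j$. For fixed $Z_1$, apply it to $Z_1^T\mathcal B$ and $Z_2$ with $i=j$. Finally, $Z_1^TBZ_2$ is a submatrix of $Z^TBZ$.
\end{proof}

The next lemma is a quantitative form of Flanders' argument for spaces of matrices of bounded rank \cite{Fla}.

\begin{lemma}[A common bounded block]\label{lem:flanders}
Let $\mathcal E=-\mathcal E\subseteq\Sym_m$ be closed, convex and nonempty, with $\sigma_i(A)\le1$ on $\mathcal E$. There is a subspace $W$ of codimension less than $2i$ such that $|w^TAw|\lesssim|w|^2$ for all $w\in W$ and $A\in\mathcal E$.
\end{lemma}

\begin{proof}
By taking limits of subspaces we may assume that $\mathcal E$ is compact. Let $M_j(A)$ be the largest modulus of a minor of order $j$, with $M_0=1$. Then $M_j\le2^m\sigma_jM_{j-1}$. Maximize $2^{-(m+1)j}M_j(A)$ over $j$ and $A\in\mathcal E$. The maximum occurs at some $j<i$, some $A_0$, and a minor with rows $I$ and columns $J$.

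For $A\in\mathcal E$ and $|t|\le1$ we have $(A_0+tA)/2\in\mathcal E$. So the minors of orders $j$ and $j+1$ of $A_0+tA$ have modulus $\lesssim M_j(A_0)$. They are polynomials in $t$, so the same bound holds for their derivatives at $0$. Let $S(t)$ be the Schur complement of the $(I,J)$ block of $A_0+tA$. Its entries are quotients of these minors, and therefore $\|S'(0)\|\lesssim1$. Let $W$ consist of the $w$ for which $A_0w$ vanishes on $I\cup J$. On $W$ we have $w^TAw=w_{I^c}^TS'(0)w_{J^c}$.
\end{proof}

\subsection{Balanced matrices}

For the rest of this section $L$ is a pencil with $m>d$.

\begin{definition}
Let $\Sigma\succ0$ and normalize $\Sigma=I$. Put $H=\sum_iA_i^2$ for an orthonormal basis of $L$, so that $\tr H\le N$. We call $\Sigma$ \emph{balanced} if some $U_0\in L$ satisfies $U_0\succeq I-2H/h$ and $\tr U_0\le2m$. Note that then $\|U_0\|\lesssim1$.
\end{definition}

\begin{lemma}[Balancing]\label{lem:balance}
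For each $\Sigma\succ0$ there is a balanced $\Sigma'\succeq\Sigma/2$ with $\ell(\Sigma')=\ell(\Sigma)$ and
\[
 \Gamma(\Sigma')\le(\det\Sigma'/\det\Sigma)^h\,\Gamma(\Sigma).
\]
\end{lemma}

\begin{proof}
Maximize $\log\det\Sigma'-h^{-1}\log\Gamma(\Sigma')$ over the compact set defined by $\Sigma'\succeq\Sigma/2$ and $\ell(\Sigma')=\ell(\Sigma)$. This gives the inequality. Normalize the maximizer to be $I$. The gradient there is $I-2H/h$, and $\Sigma$ is strictly feasible. So there is a multiplier $Q\succeq0$ with $U_0=I-2H/h+Q\in L$ and $\tr Q(I-\Sigma/2)=0$. Since $\tr U_0\Sigma=\tr U_0$,
\[
 \tr U_0=2\tr U_0(I-\Sigma/2)=2\tr(I-2H/h)(I-\Sigma/2)\le2m.\qedhere
\]
\end{proof}

For $g\in\R^{m\times k}$ define the seminorm $|A|_g=\|g^TAg\|$ on $L$. For $Y\succeq0$, let $\delta(g,Y)\in[1,\infty]$ be the least number at least $1$ such that
\[
 \sigma_{16r}(A_Y)\le\delta(g,Y)\,|A|_g\qquad(A\in L).
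\]

A \emph{control} for $g$ is a triple $(W,U,\omega)$ of the following kind. The subspace $W\subseteq\R^m$ has codimension at most $37r$. The matrix $U\in L$ is positive definite on $W$ and has $|U|_g\le1$. The number $\omega\ge1$ satisfies
\begin{equation}\label{eq:control}
 |w^TAw|\le\omega\,|A|_g\,w^TUw\qquad(w\in W,\ A\in L).
\end{equation}
By Lemma~\ref{lem:generic}, $\delta(g,I)<\infty$ for almost every $g$. Such a $g$ has a control: take $W$ from Lemma~\ref{lem:flanders} and a small positive definite $U\in L$. We choose semialgebraically in $g$ a control whose $\omega$ is at most twice the infimum. We also choose a matrix $B$ whose columns are a basis of $W$ with $B^TUB=I$.

\begin{lemma}[Controls at a balanced matrix]\label{lem:control}
Let $\Sigma$ be balanced and $gg^T\lesssim\Sigma$. Normalize $\Sigma=I$.
\begin{enumerate}
\item[(a)] If $t\ge1$ and $\sigma_{18r}(A)\le t|A|_g$ on $L$, then $\omega\lesssim t$.
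\item[(b)] If $\delta(g,I)\lesssim1$, then $\Pi\lesssim BB^T\lesssim I$, where $\Pi$ is an orthogonal projection of corank at most $53r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) At most $4N/h\le r$ eigenvalues of $H$ exceed $h/4$. So $U_0\succeq I/2$ on a subspace of codimension at most $r$. Intersect it with the subspace given by Lemma~\ref{lem:flanders} for $\{A\in L:|A|_g\le1/t\}$. Since $|U_0|_g\lesssim1$, the matrix $cU_0$ gives a control with constant $Ct$.

(b) By (a), $\omega\lesssim1$. Since $\sigma_{16r}(U)\lesssim1$, there is a subspace $W_2\subseteq W$ of codimension at most $53r$ in $\R^m$ on which $U\lesssim I$. Its projection $\Pi$ satisfies $\Pi\lesssim BB^T$.

It remains to show that $\eta=v^TUv\gtrsim1$ for each unit vector $v\in W$. Take $(A_i)$ orthonormal. Every unit vector $w$ has $\sum_i(w^TA_iv)^2\le1$. For unit $w\in W_2$, \eqref{eq:control} bounds this sum by $C\eta$. Summing over an orthonormal basis adapted to $W_2$ gives $v^THv\le53r+C\eta$. Applying \eqref{eq:control} to $U_0$, we get
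\[
 C\eta\ge v^TU_0v\ge1-106r/h-C\eta\ge\tfrac12-C\eta.\qedhere
\]
\end{proof}

\subsection{Bartlett decomposition with pivots}

Let $B$ be any $m\times(m-j)$ matrix of full rank. For $S\in\Sym_{m-j}$ write $\bar S=BSB^T$, and for $P\succeq0$ of rank at most $j$ put $\kappa(P)=\det(P+BB^T)$. Then $\det(P+\bar S)=\kappa(P)\det S$. If $\kappa(P)>0$, the sum $P+\bar S$ determines $P$ and $S$, the latter being a Schur complement. For real $s\ge j$, Bartlett's decomposition reads
\begin{equation}\label{eq:bartlett}
 \langle R_s,F\rangle=\gamma_{s,j}\int\kappa(P)^{(s-j)/2}\,\big\langle R_{s-j},F(P+\bar S)\big\rangle\,R_j(dP).
\end{equation}
Here the inner pairing is in $S$, and $\gamma_{s,j}>0$ is continuous in $s$. The function $F$ is smooth and its support meets the semidefinite cone in a compact set. The identity follows by comparing Laplace transforms, because the substitution $x\mapsto X^{-1/2}x$ gives
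\[
 \int_{\R^{m\times j}}|\det(x,B)|^{s-j}e^{-\tr x^TXx}dx=\mathrm{const}\cdot(\det X)^{-s/2}\det(B^TXB)^{(s-j)/2}.
\]

\begin{lemma}[Pivoting]\label{lem:pivot}
Let $U,B$ belong to a control. There are $\lesssim1$ branches $a$, each with a matrix $B_a$ formed by $m-j_a$ columns of $B$, where $j_a\le53r$, such that for $s\ge53r$
\begin{equation}\label{eq:pivot}
 \langle R_s,F\rangle=\sum_a\gamma_{s,j_a}\int\kappa_a(P)^{(s-j_a)/2}\big\langle R_{s-j_a},\chi(S)F(P+\bar S)\big\rangle R_{j_a}(dP).
\end{equation}
Here $\kappa_a$ and $\bar S$ refer to $B_a$. The smooth function $\chi\ge0$ and a number $\tau\ge1$ depend on $a$ and $P$ but not on $s$. The function $\chi$ is supported in $\|S\|\le\tau$, and $|\partial^\nu\chi|\lesssim\tau^{-|\nu|}$. Whenever $\chi\not\equiv0$, and for $S\succeq0$ in its support,
\begin{equation}\label{eq:tau}
 \tau\lesssim1+\sigma_{16r}(U_P),\qquad \kappa_a(P)\le\det(P+\bar S+BB^T)\lesssim\tau^N\kappa_a(P).
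\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{eq:bartlett} to $B$, calling the first summand $P_0$. Take a smooth partition of unity $\chi_0,\chi_1,\dots$ in the diagonal entries of $S$, homogeneous of degree zero outside a ball. Let $\chi_0$ be supported where $\max_l|S_{ll}|\le2$, and $\chi_i$ where $|S_{ii}|\ge\max(1,\frac12\max_l|S_{ll}|)$.

On the term $\chi_0$ we stop. On the term $\chi_i$ we use \eqref{eq:bartlett} with $j=1$ to split off a matrix $vv^T$ and remove coordinate $i$. Call $b=v_i^2=S_{ii}$ the pivot. Repeat, stopping after at most $16r$ pivots.

Along a branch put $P=P_0+\sum_lBv_lv_l^TB^T$. It almost surely determines its summands. By Laplace transforms, its distribution is the measure appearing in \eqref{eq:bartlett} for $B_a$. This gives \eqref{eq:pivot}, with $\chi$ the product of the cutoffs used. If the support of $\chi$ misses the semidefinite cone, replace $\chi$ by $0$.

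Otherwise the pivots satisfy $1\le b_{l'}\le2b_l$ for $l'\ge l$. Put $\tau=4mb_{16r}$ if there are $16r$ pivots, and $\tau=4m$ if there are fewer. Each cutoff has derivatives $\lesssim\tau^{-|\nu|}$. A semidefinite $S$ in the support has $\|S\|\le\tau/2$, so we may cut $\chi$ off to $\|S\|\le\tau$ without changing \eqref{eq:pivot}.

The vectors $v_l/\sqrt{b_l}$ and the remaining coordinate vectors form a triangular basis, with diagonal entries $\pm1$ and all entries bounded by $\sqrt2$. So the nonzero eigenvalues of $\sum v_lv_l^T$ are comparable to the pivots. With \eqref{eq:mono} and $B^TUB=I$ this gives the bound on $\tau$. Finally,
\begin{gather*}
 \kappa_a(P)=\kappa(P_0)\textstyle\prod_lb_l,\\
 \det(P+\bar S+BB^T)=\kappa(P_0)\det\big(I+\textstyle\sum_lv_lv_l^T+S\big),
\end{gather*}
where $S$ is padded with zeros. These give the other bounds.
\end{proof}

\subsection{Changing the exponent}

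Fix a smooth $\phi\ge0$ on $\Sym_k$, supported in $\|J-I\|\le\frac18$, with $\int\phi(J)(\det J)^{-m/2}dJ=1$.

\begin{lemma}[Kernel estimate]\label{lem:kernel}
Let $\chi$ and $\tau$ be as above, on $\Sym_p$. Let $\lambda:\Sym_p\to\Sym_k$ be linear of norm $\lesssim\omega$, and put
\[
 \Lambda=\omega\tau,\qquad K_s(J)=\langle R_s,\chi(S)\phi(J-\lambda S)\rangle .
\]
For each $J$, either $K_s(J)=0$ for all $s$, or there is $S_J\succ0$ with $\|S_J\|\le2\tau$ and $\|J-\lambda S_J-I\|\le\frac14$ such that
\[
 |K_{s+\theta}(J)-K_s(J)|\lesssim|\theta|\,\Lambda^{2N}(\det S_J)^{(s+\theta)/2}\qquad(1\le s\le d,\ |\theta|\le1).
\]
\end{lemma}

\begin{proof}
The test function is $u\circ\psi$, where $\psi(S)=(\lambda S,S/\tau)$ and $u(z_1,z_2)=\phi(J-z_1)\chi(\tau z_2)$. The function $u$ has derivatives $\lesssim1$ and is supported in
\[
 \mathcal K=\{\|J-z_1-I\|\le\tfrac18,\ \|z_2\|\le1\}.
\]
If no $S\succeq0$ has $\psi(S)\in\mathcal K$, then every $K_s(J)$ vanishes. Otherwise let $S_J$ maximize $\det S$ among the $S\succ0$ for which $\psi(S)$ lies in the closed $\frac18$-neighbourhood of $\mathcal K$. Then $S_J^{-1}=\psi^*\xi$ for an outer normal $\xi$ of this neighbourhood at $\psi(S_J)$. Hence
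\[
 p=\langle\xi,\psi(S_J)\rangle=\max_{\mathcal K}\langle\xi,\cdot\rangle+|\xi|/8 .
\]
The maximum is nonnegative, since $\mathcal K$ contains the image of a semidefinite matrix. So $|\xi|\le8p$, and $ue^{\langle\xi,\cdot\rangle}$ has derivatives $\lesssim1$. Fourier inversion and \eqref{eq:riesz} give
\[
 K_s(J)=\int a(\eta)\det(X_\eta/\pi)^{-s/2}d\eta,\qquad X_\eta=\psi^*(\xi+i\eta),
\]
where $a$ decays faster than any power, with uniform constants. Moreover,
\[
 \tau^{-N}\lesssim(\det S_J)^{-1}\le|\det X_\eta|\lesssim\omega^N(1+|\eta|)^N .
\]
Thus $z=\log\det(X_\eta/\pi)$, whose imaginary part is bounded, satisfies $e^{|z|}\lesssim\Lambda^N(1+|\eta|)^N$. Now use $|e^{-\theta z/2}-1|\le|\theta|e^{|z|}$ and $(\det S_J)^{-\theta/2}\lesssim\Lambda^N$.
\end{proof}

\section{The square-root theorem}\label{sec:main}

We first treat an arbitrary pencil.

\begin{theorem}\label{thm:pencil}
For every pencil $L$ there is $\varepsilon>0$ such that the image of $R_{d+\theta}$ under $\ell$ is a positive measure whenever $|\theta|<\varepsilon$.
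\end{theorem}

If $m\le d$, then $R_{d+\theta}$ is itself positive for $|\theta|<1$. So assume $m>d$. Fix $|\theta|<1$ and a smooth compactly supported $f\ge0$ on $\R^{\dim L}$.

\subsection{Main term and error}

Put $s=d-k$. Since $R_{d+\theta}=R_k*R_{s+\theta}$, the substitution $g\mapsto gJ^{1/2}$ gives
\[
 \langle R_{d+\theta},f\circ\ell\rangle=\int_{\R^{m\times k}}\Big\langle R_{s+\theta},\int\phi(J)f\big(\ell(gJg^T+Y)\big)dJ\Big\rangle dg .
\]
For each $g$, apply Lemma~\ref{lem:pivot} with the control of $g$. By \eqref{eq:control}, $|\tr A\bar S|\lesssim\omega\|S\|\,|A|_g$ on $L$. So there is a linear map $\lambda$ with values in $g^TLg$, of norm $\lesssim\omega$ and rank at most $N$, such that
\[
 \ell(\bar S)=\ell\big(g(\lambda S)g^T\big).
\]
After translating $J$ by $\lambda S$, we find that $\langle R_{d+\theta},f\circ\ell\rangle$ equals
\begin{equation}\label{eq:expand}
\begin{split}
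 \int dg\sum_a\gamma_{s+\theta,j_a}&\int R_{j_a}(dP)\,\kappa_a(P)^{(s-j_a+\theta)/2}\\
 &\times\int dJ\,f\big(\ell(gJg^T+P)\big)K_{s-j_a+\theta}(J).
\end{split}
\end{equation}
Let $\mathsf M$ be this expression with its last factor replaced by $K_{s-j_a}(J)$. That factor is nonnegative, because its index is an integer. Let $\mathsf E$ be the expression with the last factor replaced by $\Lambda^{2N}(\det S_J)^{(s-j_a+\theta)/2}$, or by $0$ if the proof of Lemma~\ref{lem:kernel} provides no $S_J$. Provided $\mathsf M$ and $\mathsf E$ are finite, that lemma gives
\begin{equation}\label{eq:ME}
 \langle R_{d+\theta},f\circ\ell\rangle\ge\mathsf M-C|\theta|\,\mathsf E .
\end{equation}

Undoing the translation and using \eqref{eq:bartlett} at the integer $s$, we get
\begin{equation}\label{eq:M}
 \mathsf M\asymp\iiint\Big(\sum_a\chi_a\kappa_a^{\theta/2}\Big)\phi(J)f\big(\ell(gJg^T+Y)\big)R_s(dY)\,dJ\,dg .
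\end{equation}
Here $\chi_a$ and $\kappa_a$ are the cutoff and weight of branch $a$, evaluated at its decomposition $Y=P+\bar S$. By \eqref{eq:pivot}, $\sum_a\chi_a=1$ almost everywhere.

Writing $Y=zz^T$ makes \eqref{eq:M} an integral over a bounded set. Each $\kappa_a$ is a semialgebraic function of $(g,z)$, positive almost everywhere. It satisfies a polynomial equation, so $\kappa_a^{\pm1}=O(1/|Q|)$ on bounded sets for some nonzero polynomial $Q$. Small negative powers of $|Q|$ are locally integrable. Hence $\mathsf M<\infty$ for $|\theta|<\varepsilon_0$, with $\varepsilon_0$ independent of $f$.

It remains to show that $\mathsf E\lesssim\mathsf M$. We compare both with a third quantity. Put $\alpha=(d-n+\theta)/2$. For $X\in\R^{m\times n}$ let
\[
 \mathcal F_y(X)=\sup\big\{(\det\Sigma)^\alpha\Gamma(\Sigma)^{-1/2}:\ \Sigma\text{ balanced},\ \ell(\Sigma)=y,\ XX^T\preceq\Sigma/4\big\},
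\]
with $\sup\emptyset=0$, and set $\mathsf I=\iint f(y)\mathcal F_y(X)\,dX\,dy$.

\begin{proposition}[Lower bound for the main term]\label{prop:lower}
$\mathsf I\lesssim\mathsf M$.
\end{proposition}

\begin{proof}
By \eqref{eq:tau} and \eqref{eq:mono}, $\tau\lesssim\delta(g,Y)$ wherever $\chi_a>0$. So the sum in \eqref{eq:M} is almost everywhere at least a constant times
\[
 w(g,Y)=\delta(g,Y)^{-N}\det(Y+BB^T)^{\theta/2},
\]
read as $0$ if the determinant vanishes. Write $Y=XX^T+vv^T+zz^T$, where $X,v,z$ have $n$, $336r$ and $4r$ columns. Applying \eqref{eq:coarea} in $z$ gives
\[
 \mathsf M\gtrsim\iint f(y)\Big[\iiint\phi(J)\int w\,d\mu_{y'}(z)\,dv\,dJ\,dg\Big]dX\,dy,
\]
where $y'=y-\ell(XX^T+gJg^T+vv^T)$.

Fix $y$, $X$ and a matrix $\Sigma$ allowed in $\mathcal F_y(X)$, and normalize $\Sigma=I$. By Lemma~\ref{lem:generic}, the $g$ with $\|g\|\le\frac14$ and $\delta(g,I)\le C$ have volume $\gtrsim1$. For each such $g$ take $\Pi$ from Lemma~\ref{lem:control}(b). The $v$ with $\|v\|\le\frac14$ and $\det(vv^T+\Pi)\ge c$ have volume $\gtrsim1$.

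For these $g,v$ and for $J$ in the support of $\phi$, we have $y'=\ell(\Sigma_1)$ with $I/2\preceq\Sigma_1\preceq I$. Restrict $z$ to the set in Lemma~\ref{lem:fibre} for $\Sigma_1$. Then $Y\lesssim I$, so $\delta(g,Y)\lesssim1$ and $\det(Y+BB^T)\asymp1$.

In the original coordinates, therefore, $w\gtrsim(\det\Sigma)^{\theta/2}$ on a set of $(g,v,z)$ of measure $\gtrsim(\det\Sigma)^{(d-n)/2}\Gamma(\Sigma)^{-1/2}$. The bracket is thus $\gtrsim\mathcal F_y(X)$.
\end{proof}

\begin{proposition}[Upper bound for the error]\label{prop:upper}
$\mathsf E\lesssim\mathsf I$.
\end{proposition}

\begin{proof}
For $x\in\R^{m\times n}$, let $x_1$ consist of its first $k$ columns. Let $\zeta(x)\ge1$ be the least number such that $\sigma_{4r}(x^TAx)\le\zeta(x)|A|_{x_1}$ on $L$. For a sufficiently large constant $C_1$ put
\[
 \Omega(x)=\sup\Big\{(\det\Sigma)^\alpha\frac{\Gamma(xx^T,\Sigma)}{\Gamma(\Sigma)}:\ \Sigma\text{ balanced},\ \ell(\Sigma)=q(x),\ xx^T\preceq C_1\Sigma\Big\}.
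\]
This is finite, depends only on $xx^T$, and vanishes at the critical points of $q$. We prove that
\begin{equation}\label{eq:chain}
 \mathsf E\lesssim\int f(q(x))\,\zeta(x)^{10N}\Omega(x)\,dx\lesssim\int f(q(x))\,\Omega(x)\,dx\lesssim\mathsf I .
\end{equation}

\emph{Step 1: replacing $S_J$ by matrices of low rank.}
Fix $g,a,P,J$ for which $S_J$ exists. Put $i=n-k-j_a\ge k+4r$ and
\[
 \Sigma=g(J-\lambda S_J)g^T+P+\bar S_J .
\]
Given $S\succeq0$ of rank at most $i$, put $J'=J-\lambda S$. When $J'\succ0$, let $x=(gJ'^{1/2},x_2)$ be an $m\times n$ matrix with $x_2x_2^T=P+\bar S$. Then
\[
 q(x)=\ell(\Sigma)=\ell(gJg^T+P).
\]
We claim that the conditions
\begin{equation}\label{eq:sample}
 S\lesssim S_J,\qquad\|J'-I\|\le\tfrac12,\qquad\sigma_{16r}(A_\Sigma)\lesssim\sigma_{4r}(x^TAx)\quad(A\in L)
\end{equation}
hold on a set of $S$ of $R_i$-measure $\gtrsim\Lambda^{-N}(\det S_J)^{i/2}$.

Write $S=S_J^{1/2}(Z_1Z_1^T+Z_2Z_2^T)S_J^{1/2}$, where $Z_1$ has $k$ columns and $Z_2$ has $i-k$. The matrix $F=(g,P^{1/2},B_aS_J^{1/2})$ satisfies $FF^T\asymp\Sigma$. By Lemma~\ref{lem:generic} for $F^TLF$, the matrices $Z$ of norm at most $\frac12$ with
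\[
 \sigma_{16r}(F^TAF)\le C\sigma_{4r}(Z^TF^TAFZ)\qquad(A\in L)
\]
have volume $\gtrsim1$. Their bottom blocks, corresponding to the last block of $F$, then form a set of volume $\gtrsim1$. Take $Z_1$ in this set.

The map $Y\mapsto\lambda(S_J^{1/2}YS_J^{1/2})$ has norm $\lesssim\Lambda$. The orthogonal complement $L'$ of its kernel has dimension at most $N$. Apply Lemma~\ref{lem:fibre} to $L'$ at the matrices $I-Z_1Z_1^T+Y$ with $Y\in L'$ and $\|Y\|\le c/\Lambda$, and integrate over $Y$. We obtain a set of bounded $Z_2$, of volume $\gtrsim\Lambda^{-N}$, on which $\|\lambda S-\lambda S_J\|\le\frac14$. This gives the first two conditions in \eqref{eq:sample}. The third follows from $FZZ^TF^T\lesssim xx^T$, and the claim is proved.

\emph{Step 2: a pointwise bound.}
We show that \eqref{eq:sample} implies
\begin{equation}\label{eq:point}
 \Lambda^{3N}\det(P+\bar S_J)^\alpha\lesssim\zeta(x)^{10N}\Omega(x).
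\end{equation}
We have $xx^T\lesssim\Sigma$ and $\Sigma-\bar S_J\lesssim xx^T$. By \eqref{eq:control}, $\tr(A\bar S_JA\bar S_J)\lesssim\Lambda^2|A|_g^2$. Hence $\tr(A\Sigma A\Sigma)\lesssim\Lambda^2\tr(Axx^TA\Sigma)$ on $L$, and
\[
 \Gamma(\Sigma)\lesssim\Lambda^{2N}\Gamma(xx^T,\Sigma).
\]
Take $\Sigma'$ from Lemma~\ref{lem:balance} and put $\Delta=\det\Sigma'/\det\Sigma\ge2^{-m}$. The matrix $\Sigma'$ is allowed in $\Omega(x)$, so
\begin{equation}\label{eq:gain}
 \Omega(x)\gtrsim\Lambda^{-2N}\Delta^{\alpha-h}(\det\Sigma)^\alpha .
\end{equation}

Next we bound $\Lambda$. By \eqref{eq:sample}, $\delta(g,\Sigma)\lesssim\zeta(x)$. So \eqref{eq:tau} gives $\tau\lesssim\zeta(x)$. The squared singular values of $D=\Sigma^{-1/2}\Sigma'^{1/2}$ are at least $\frac12$ and have product $\Delta$. Hence $\sigma_{r+1}(D)^2\lesssim\Delta^{1/r}$. Since $A_{\Sigma'}=D^TA_\Sigma D$,
\[
 \sigma_{18r}(A_{\Sigma'})\le\sigma_{r+1}(D)^2\sigma_{16r}(A_\Sigma)\lesssim\Delta^{1/r}\zeta(x)|A|_g .
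\]
Lemma~\ref{lem:control}(a) now gives $\omega\lesssim\Delta^{1/r}\zeta(x)$. Therefore $\Lambda^{5N}\lesssim\zeta(x)^{10N}\Delta^{5r}$. Finally, $\alpha\ge269r>h+5r$ and $\det\Sigma\ge\det(P+\bar S_J)$. So \eqref{eq:gain} implies \eqref{eq:point}.

\emph{Step 3: the first inequality.}
Since $s-j_a+\theta=i+2\alpha$, Steps 1 and 2 give
\[
 \Lambda^{2N}(\kappa_a\det S_J)^{(s-j_a+\theta)/2}\lesssim\kappa_a^{i/2}\int_{\|J'-I\|\le1/2}\zeta(x)^{10N}\Omega(x)\,R_i(dS).
\]
Insert this in $\mathsf E$ and use $J'$ in place of $J$ as the variable of integration. By \eqref{eq:bartlett}, the image of $\kappa_a^{i/2}R_{j_a}(dP)R_i(dS)$ under $(P,S)\mapsto P+\bar S$ is a constant multiple of $R_{n-k}$. The substitution $x_1=gJ'^{1/2}$ has Jacobian $\asymp1$. This proves the first inequality in \eqref{eq:chain}.

\emph{Step 4: averaging over rotations.}
The measure $f(q(x))\Omega(x)\,dx$ is invariant under $x\mapsto xO$ for $O\in O(n)$. The first $k$ columns of a Haar-distributed $O$ can be realized as $O_1=Z(Z^TZ)^{-1/2}$, with $Z$ uniform in the unit ball of $\R^{n\times k}$. Then $\|O_1^TQO_1\|\ge\sigma_r(Z^TQZ)$ for every $Q$. By Lemma~\ref{lem:generic} for $x^TLx$, the probability that $\zeta(xO)>t$ is $\lesssim t^{-rk/16}\le t^{-12N}$. So $\int\zeta(xO)^{10N}dO\lesssim1$, which proves the second inequality.

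\emph{Step 5: thickening a fibre.}
By \eqref{eq:coarea} it suffices to show, for each $y$, that
\[
 \int\Omega\,d\mu_y\lesssim\int\mathcal F_y(X)\,dX .
\]
We borrow a device of Katz and Rogers \cite{KR}, which needs no bound on the derivatives of a definable choice.

For $x\in q^{-1}(y)$ with $\Omega(x)>0$, choose $\Sigma=\Sigma(x)$ attaining at least half of the supremum. Choose also a basis $(A_i')$ of $L$ for which the matrices $(A_i')_\Sigma$ are orthonormal. These choices can be made definably in the real exponential field, with $y$, $\theta$ and $(A_i)$ as parameters. After discarding a $\mu_y$-null set they are $C^1$ on a definable open subset of the fibre. For $b$ in the unit ball of $\R^{\dim L}$ put
\[
 \Psi(x,b)=c\Big(x+\sum_ib_i\,\Sigma A_i'x\Big).
\]
For small $c$ we have $\Psi\Psi^T\preceq\Sigma/4$, and so $\mathcal F_y(\Psi)\ge(\det\Sigma)^\alpha\Gamma(\Sigma)^{-1/2}$.

For fixed $x$, the Jacobian $\operatorname{Jac}\Psi$ relative to $d\mu_y\,db$ is a polynomial in $b$ of degree at most $mn$. Its modulus at $b=0$ is
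\[
 c^{mn}\big|\det[2\tr(A_j\Sigma A_i'xx^T)]_{i,j}\big|\asymp\Gamma(xx^T,\Sigma)\,\Gamma(\Sigma)^{-1/2}.
\]
For polynomials of bounded degree, the $L^1$ norm on the ball dominates the value at $0$. Hence
\[
 \Omega(x)\lesssim\int\mathcal F_y(\Psi(x,b))\,|\operatorname{Jac}\Psi|\,db .
\]
Preimages of a point $X$ at which the Jacobian is nonzero are isolated points of $\Psi^{-1}(X)$. Their number is $\lesssim1$, uniformly in the parameters. Integrating in $x$ and applying the area formula finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pencil}]
For $|\theta|<\varepsilon_0$ the two propositions give $\mathsf E\lesssim\mathsf M<\infty$. By \eqref{eq:ME},
\[
 \langle R_{d+\theta},f\circ\ell\rangle\ge(1-C|\theta|)\mathsf M,
\]
with $C$ independent of $f$ and $\theta$. For small $|\theta|$ the image distribution is therefore nonnegative, so it is a positive measure.
\end{proof}

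\subsection{From pencils to graphs}

The following gluing step is the usual Markov combination over a clique \cite{DL}. It takes the place of the simplicial extension in \cite{Sal}.

\begin{lemma}[Gluing along a clique]\label{lem:glue}
Let $G=G_1\cup G_2$ with $G_1\cap G_2=K_t$, where $t\ge1$, and let $\beta>(t-2)/2$. If $G_1,G_2\in\calG_\beta$, then $G\in\calG_\beta$.
\end{lemma}

\begin{proof}
For $t=1$ we have $T_G=T_{G_1}T_{G_2}$. Let $t\ge2$ and root all Laplacians at a vertex of the clique. Let $M$ be the reduced Laplacian of the clique, and let $x^i$ be the variables of the other edges of $G_i$. Taking Schur complements gives functions $D_i(x^i)>0$ and $M_i(x^i)\succeq0$ with
\[
 T_{G_i}=D_i\det(M+M_i),\qquad T_G=D_1D_2\det(M+M_1+M_2).
\]
Put $k_i(x^i,Y)=D_i^{-\beta}e^{-\tr M_iY}$. Up to a positive constant, $T_{G_i}^{-\beta}$ equals $\int e^{-\tr MY}k_i\,R_{2\beta}(dY)$.

The clique variables are linear coordinates for $M\in\Sym_{t-1}$, and $(-\partial_{x^i})^\nu T_{G_i}^{-\beta}$ is completely monotone in them. By uniqueness of Laplace transforms, $(-\partial_{x^i})^\nu k_i\ge0$ for $Y\succ0$. Hence $\int e^{-\tr MY}k_1k_2\,R_{2\beta}(dY)$ is completely monotone. It is a positive multiple of $T_G^{-\beta}$.
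\end{proof}

\begin{theorem}[Main theorem]\label{thm:main}
For every $N\ge1$ there is $\varepsilon_N>0$ with the following property. Let $\te(G)\le N$, which holds in particular if $G$ has at most $N$ edges. Then $T_G^{-\beta}$ is completely monotone on $(0,\infty)^E$ whenever $|\beta-\beta_0|<\varepsilon_N$ for some half-integer $\beta_0\ge500\lceil\sqrt N\,\rceil$.
\end{theorem}

\begin{proof}
First suppose $1\le|E|\le N$. By the matrix-tree theorem, $T_G(x)=\det\sum_ex_eb_eb_e^T$, with reduced incidence vectors $b_e\in\R^m$ and $m=|V|-1\le N$. The matrices $b_eb_e^T$ form a basis of a pencil, and $\ell$ maps the semidefinite cone into $[0,\infty)^E$. By \eqref{eq:riesz}, the image of $R_{2\beta}$ has Laplace transform $\pi^{m\beta}T_G^{-\beta}$. So Theorem~\ref{thm:pencil} gives $G\in\calG_\beta$ for $\beta$ near $d/2=500r$.

There are finitely many such graphs, so one radius $\varepsilon_N<1$ serves them all. Multiplying by powers of the completely monotone function $T_G^{-1/2}$ reaches the larger half-integers.

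In general, take a tree-decomposition with nonempty bags that witnesses $\te(G)\le N$. Its torsos are connected, since $G$ is, so they lie in $\calG_\beta$. Neighbouring torsos meet in a clique $K_t$ with $t\ge1$ and $\binom t2\le N$. Thus $\beta>(t-2)/2$, and Lemma~\ref{lem:glue} shows that the union of the torsos lies in $\calG_\beta$. The graph $G$ is a connected spanning subgraph of this union.
\end{proof}

\section{Application: sparse graphs of large treewidth}\label{sec:app}

If $G$ has a $K_t$ minor, the facts quoted in Section~\ref{sec:form} give $\beta_*(G)\ge(t-2)/2$. This matches Theorem~\ref{thm:main} up to a constant factor.

\begin{corollary}[Optimal order]
The maximum of $\beta_*(G)$ over graphs with at most $N$ edges is $\Theta(\sqrt N)$. The same holds over graphs with $\te(G)\le N$.
\end{corollary}

\begin{proof}
The upper bound is Theorem~\ref{thm:main}. For the lower bound take $K_t$ with $t=\lfloor\sqrt{2N}\rfloor$.
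\end{proof}

\begin{corollary}[Random cubic graphs]
Let $G$ be a uniformly random cubic graph on $v$ vertices. With probability tending to $1$,
\[
 \tw(G)=\Theta(v)\qquad\text{and}\qquad\beta_*(G)=\Theta(\sqrt v).
\]
\end{corollary}

\begin{proof}
With probability tending to $1$, the isoperimetric number of $G$ is bounded below by an absolute positive constant \cite{Bol}. So $G$ is connected and has linear treewidth \cite{GM}. With probability tending to $1$ it also has a complete minor of order $\Omega(\sqrt v)$ \cite{FKO}. This bounds $\beta_*(G)$ from below. Theorem~\ref{thm:main} with $N=3v/2$ bounds it from above.
\end{proof}

\section{Consequences, scope, and limitations}\label{sec:end}

Together with the theorem of \cite{Sal}, we have for every graph containing a cycle
\[
 \beta_*(G)\le\min\Big\{\frac{\tw(G)-1}2,\ 500\big\lceil\sqrt{\te(G)}\,\big\rceil\Big\}.
\]
The second bound is never more than a constant multiple of the first, and it can be quadratically smaller. A random cubic graph has linearly many intervals of admissible exponents below the treewidth threshold, one around each half-integer from order $\sqrt{\tw(G)}$ onwards.

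The natural stronger statement is that $T_G^{-\beta}$ is completely monotone for every real $\beta\ge C\sqrt{|E|}$. We have neither proved nor disproved it. The constant in the comparison $\mathsf E\lesssim\mathsf M$ depends on $N$, and we give no explicit value for $\varepsilon_N$, so the intervals obtained need not meet. The constant $500$ has not been optimized. The theorem adds no new graphs in the range $1<\beta<3/2$.

\end{document}
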